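\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[The Mahler measure of Fekete polynomials]{The Mahler measure of Fekete polynomials: rate of convergence and arbitrary primitive characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klurman, Lamzouri and Munsch proved that the Fekete polynomial $F_p$ has Mahler measure $(k_0+o(1))\sqrt p$. We replace $o(1)$ by $O((\log p)^{-3/2})$, and obtain the error $O((\log p)^{-3/2-q})$ for the $L_q$ means in the optimal range $q>-1/2$. The estimate for the Mahler measure holds for all sequences of signs with correlations of Weil type, and in this class the exponent $3/2$ is best possible.

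We also give an asymptotic formula for the Mahler measure of $\sum_{n<Q}\chi(n)z^n$ for every primitive character $\chi$ to every modulus $Q$. Its order of magnitude is always $\varphi(Q)/\sqrt Q$, and its minimal order is $\frac12e^{-\gamma}\sqrt Q/\log\log Q$.
\end{abstract}

\maketitle

\section{Introduction}
Polynomials whose coefficients are values of a character are basic examples in Littlewood's problems \cite{Lit} on the size of polynomials on the unit circle. For a primitive Dirichlet character $\chi$ modulo $Q\ge3$, put
\[F_\chi(z):=\sum_{n=1}^{Q-1}\chi(n)z^n.\]
The Legendre symbol modulo $p$ gives the Fekete polynomial $F_p$. With $e(t):=e^{2\pi it}$, the $L_q$ means ($q\ne0$) and the Mahler measure of a polynomial $P$ are
\[M_q(P):=\Big(\int_0^1|P(e(t))|^qdt\Big)^{1/q},\qquad M_0(P):=\exp\int_0^1\log|P(e(t))|\,dt.\]

\subsection{The Mahler measure and $L_q$ norms of Fekete polynomials}
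Lower bounds of order $\sqrt p$ for $M_0(F_p)$ were found by Erd\'elyi and Lubinsky \cite{EL} and by Erd\'elyi \cite{Erd}. G\"unther and Schmidt \cite{GS} evaluated $M_q(F_p)$ asymptotically for even integers $q$. The decisive step was taken by Klurman, Lamzouri and Munsch \cite{KLM}. Let $\X(m)$, $m\in\Z$, be independent uniform signs, let
\[G_\X(t):=\sum_{m\in\Z}\frac{e(t)-1}{2\pi i(m-t)}\X(m),\]
and put
\[k_q:=\Big(\int_0^1\ex|G_\X(t)|^qdt\Big)^{1/q},\qquad k_0:=\exp\int_0^1\ex\log|G_\X(t)|\,dt\approx0.74.\]
They proved that $M_q(F_p)\sim k_q\sqrt p$ for every $q\ge0$. Mossinghoff \cite{Moss} extended this to cyclic shifts of $F_p$, and Bober, Klurman and Shala \cite{BKS} treated sums over other intervals of length comparable to $p$. These works concern prime moduli and give no error term for the Mahler measure. Our first theorem provides one.

\begin{thm}\label{thm:rate}
For odd primes $p$ we have
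\[\frac{M_0(F_p)}{\sqrt p}=k_0+O\big((\log p)^{-3/2}\big).\]
More generally, for every real $q>-1/2$,
\[\frac{M_q(F_p)}{\sqrt p}=k_q+O_q\big((\log p)^{-3/2-q}\big).\]
\end{thm}

The range of $q$ cannot be enlarged. If $p\equiv1\pmod4$ then $F_p$ has a double zero at $1$, and the integral defining $M_q(F_p)$ diverges for $q\le-1/2$.

\subsection{The exponent $3/2$}
One would like to save a power of $p$ in Theorem \ref{thm:rate}. We expect such a saving to hold, but we do not prove it. We show instead that it cannot be deduced from power savings in the correlations of the Legendre symbol.

For a sequence $a$ of period $N$ and a non-empty set $A\subset\Z/N\Z$, put
\[P_a(z):=\frac{z^N-1}{2N}\sum_{m=1}^Na(m)\frac{z+e(m/N)}{z-e(m/N)},\qquad C_A:=\sum_{k=1}^N\prod_{m\in A}a(k+m).\]
The polynomial $P_a$ takes the value $a(m)$ at $e(m/N)$. For the Legendre symbol it is $F_p$ divided by the Gauss sum, and Weil's theorem gives $|C_A|\le|A|\sqrt p$.

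\begin{thm}\label{thm:sharp}
Let $\eps>0$, and let $N$ be large in terms of $\eps$.
\begin{enumerate}
\item[(i)] If $a:\Z/N\Z\to\{\pm1\}$ satisfies $|C_A|\le N^{1-\eps}$ whenever $1\le|A|\le\log N$, then $M_0(P_a)=k_0+O_\eps((\log N)^{-3/2})$.
\item[(ii)] There is $a:\Z/N\Z\to\{\pm1\}$ with $|C_A|\le|A|^{3/2}\sqrt N(\log N)^2$ for all non-empty $A$, and with $M_0(P_a)\le k_0-(\log N)^{-3/2-\eps}$.
\end{enumerate}
\end{thm}

Limitations of a similar kind, for other functions of weakly correlated signs, are known in the theory of pseudorandomness; see \cite{DILV}.

\subsection{Arbitrary primitive characters}
Borwein and Choi \cite{BC} studied $M_4(F_\chi)$ for Jacobi symbols, and Iggidr \cite{Igg} studied the large values of $F_\chi$ for characters of any order to a prime modulus. We determine the Mahler measure with no restriction on the modulus or the order.

Let $\psi$ be a Dirichlet character, $n\ge2$ and $0<\rho\le1$. Let $k$ be a uniform residue to the modulus of $\psi$. Independently of $k$ and of each other, let each $\mathbb W(m)$ be $0$ with probability $1-\rho$, and a uniform $n$th root of unity otherwise. Define
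\[\kappa(\psi,n,\rho):=\exp\int_0^1\ex\log\Big|\sum_{m\in\Z}\frac{e(t)-1}{2\pi i(m-t)}\psi(k+m)\mathbb W(m)\Big|\,dt.\]
Thus $\kappa(1,2,1)=k_0$.

\begin{thm}\label{thm:all}
Let $\chi=\prod_{p^\alpha\|Q}\chi_p$ be a primitive character modulo $Q\ge3$. Then $M_0(F_\chi)\asymp\varphi(Q)/\sqrt Q$, with absolute constants.

Suppose that $p^\alpha>y$ for some $p^\alpha\|Q$. Let $n$ be the order of $\prod_{p^\alpha>y}\chi_p$, and let $\rho=\prod_{p\mid Q,\,p>y}(1-1/p)$. Let $\psi$ be the product of $\prod_{p^\alpha\le y}\chi_p$ and the principal characters modulo the primes $p\le y$ dividing $Q$. Then, uniformly in $\chi$ as $y\to\infty$,
\[M_0(F_\chi)=(1+o(1))\,\kappa(\psi,n,\rho)\sqrt Q.\]
\end{thm}

For large $Q$ one may always take $y=\sqrt{\log Q}$. At the two ends of the range of $\varphi(Q)/Q$, the constant depends only on the order of $\chi$. Put
\[\beta_\ell:=\exp\int_0^1\log\Big(\frac1\ell\sum_{j=1}^\ell\big|\cos2\pi(\theta+j/\ell)\big|\Big)d\theta.\]
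By Jensen's inequality $1/2=\beta_2\le\beta_\ell\le2/\pi$, and $\beta_\ell\to2/\pi$ as $\ell\to\infty$.

\begin{cor}\label{cor:ends}
Let $\chi$ be a primitive character modulo $Q\ge3$, of order $\ell$.
\begin{enumerate}
\item[(i)] If $\varphi(Q)/Q\to1$, then $M_0(F_\chi)\sim\kappa(1,\ell,1)\sqrt Q$. For real $\chi$ this is $k_0\sqrt Q$.
\item[(ii)] If $\varphi(Q)/Q\to0$, then $M_0(F_\chi)\sim\beta_\ell\,\varphi(Q)/\sqrt Q$.
\item[(iii)] Over all primitive characters, and also over the real ones,
\[\liminf_{Q\to\infty}\frac{\log\log Q}{\sqrt Q}M_0(F_\chi)=\frac{e^{-\gamma}}2,\]
where $\gamma$ is Euler's constant.
\end{enumerate}
\end{cor}

\section{Plan of the proofs}
For a bounded sequence $a$ on $\Z$ and non-integral $x$, write
\[H_a(x):=\lim_{M\to\infty}\sum_{|m|\le M}\frac{a(m)}{x-m},\qquad w(x):=\frac{|\sin\pi x|}\pi.\]
The limit exists for periodic sequences, and almost surely for our random sequences. The series for the derivatives of $H_a$ converge absolutely. We have $|G_\X|=w|H_\X|$ and $\int_0^1\log w=-\log2\pi$. If $a$ has period $N$, then
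\begin{equation}\label{cot}
H_a(x)=\frac\pi N\sum_{-N/2<m\le N/2}a(m)\cot\frac{\pi(x-m)}N,\qquad|P_a(e(x/N))|=w(x)|H_a(x)|.
\end{equation}
For primitive $\chi$ with Gauss sum $\tau(\chi)$, the polynomials $F_\chi$ and $\tau(\chi)P_{\bar\chi}$ have degree less than $Q$ and agree at the $Q$th roots of unity. Hence, for real $x$,
\begin{equation}\label{interp}
|F_\chi(e(x/Q))|=\sqrt Q\,w(x)|H_\chi(x)|.
\end{equation}
For the Legendre symbol this goes back to \cite{Mont} and \cite{CGPS}, and it underlies \cite{KLM}. Like these papers we use Weil's bound \cite[Corollary 11.24]{IK}: if $\chi$ has order $d$ modulo $p$, and $f$ is monic, has $r$ distinct roots and is not a $d$th power modulo $p$, then $|\sum_{k\bmod p}\chi(f(k))|\le(r-1)\sqrt p$.

In Section \ref{sec:rate} we show that this bound determines the distribution of $H_\chi$ up to frequency $L\asymp\log p$. The higher frequencies of $\log|x|$ form a function of mean zero, concentrated on $|x|\ll1/L$. Its contribution cancels when $H_\chi$ crosses zero transversally. What remains comes from critical values of size $O(1/L)$. These occur in a proportion $O(1/L)$ of the unit intervals and contribute $O(L^{-1/2})$ each, which explains the exponent $3/2$. In Section \ref{sec:sharp} we perturb a random sequence so as to bias these critical values on a scale that the correlations do not detect.

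For composite $Q$ the poles of $H_\chi$ can be far apart, and the derivative bounds used in \cite{KLM} to control the logarithm fail. In Section \ref{sec:all} we replace them by Cartan's minimum modulus theorem and a theorem of Montgomery and Vaughan on reduced residues.

We write $\widehat f(\xi)=\int f(x)e^{-i\xi x}dx$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Preparatory results}
Call $a:\Z\to[-1,1]$ \emph{admissible} if $H_a$ exists and $a(0),a(1)\in\{\pm1\}$. The following dichotomy is taken from \cite{KLM}. For $0<t<1$ and $j=2,3$ we have
\[\sum_{m\ne0,1}|t-m|^{-j}\le2\zeta(j)<4,\qquad t^{-j}+(1-t)^{-j}\ge8.\]
So $|H_a'|\asymp w^{-2}$ on $(0,1)$ if $a(0)=a(1)$, and $|H_a''|\asymp w^{-3}$ if $a(0)=-a(1)$. In both cases $H_a''\ll w^{-3}$.

In the first case $H_a$ maps $(0,1)$ bijectively onto $\R$, and we put $D_a=\infty$. In the second it has one critical point $t_0$, and we put $D_a=H_a(t_0)$. Since $|t_0^{-2}-(1-t_0)^{-2}|<4$, we have $1/3\le t_0\le2/3$. Integration gives
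\begin{equation}\label{shape}
|H_a'(t)|\asymp\frac{|t-t_0|}{w(t)^2},\qquad|H_a(t)-D_a|\asymp\frac{(t-t_0)^2}{w(t)}.
\end{equation}

\begin{lem}\label{lem:cancel}
Let $0\le\beta<1/2$. Let $v\in C^1(0,1)$ satisfy $v\ll w^{-1/2}$ and $v'\ll w^{-3/2}$. Let $h$ satisfy $h(x)\ll|x|^{-\beta}(1+|x|)^{-3}$ and $\int_\R h=0$. Then, uniformly for admissible $a$, $L\ge1$ and $u\in\R$, we have $\int_0^1|v||H_a|^{-\beta}\ll1$ and
\[\int_0^1v(t)h\big(L(H_a(t)-u)\big)dt\ll L^{-1/2}(1+L|D_a-u|)^{-3/2}+L^{-2}.\]
\end{lem}

\begin{proof}
If $a(0)=a(1)$, substitute $s=H_a(t)$, so that $v\,dt$ becomes $\nu(s)ds$ with $\nu=v/|H_a'|$. We have
\begin{equation}\label{nu}
|\nu'(s)|\le|v'||H_a'|^{-2}+|vH_a''||H_a'|^{-3}.
\end{equation}
Thus $\nu,\nu'\ll1$, and the second integral is $\int h(L(s-u))(\nu(s)-\nu(u))ds\ll L^{-2}$.

Otherwise we may assume by symmetry that $H_a$ is convex. On either side of $t_0$ substitute $s=H_a(t)-D_a$. By \eqref{shape} and \eqref{nu}, we have $\nu(s)\ll s^{-1/2}$ and $\nu'(s)\ll s^{-3/2}$ for $s>0$. The function $\nu_L(s)=L^{-1/2}\nu(s/L)$ obeys the same bounds. Extend it by $0$ to $s\le0$ and put $z=L(D_a-u)$. The side under consideration contributes
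\[L^{-1/2}\int_\R h(z+s)\nu_L(s)\,ds.\]
For $z\ge-2$ this integral is $O((1+|z|)^{-5/2})$ on taking absolute values, since $\beta+1/2<1$. For $z<-2$ we replace $\nu_L(s)$ by $\nu_L(s)-\nu_L(-z)$. The range $|z+s|\le|z|/2$ then gives $O(|z|^{-3/2})$, and its complement gives $O(|z|^{-5/2})$.

The bound for $\int|v||H_a|^{-\beta}$ follows from the same bounds for $\nu$ where $|H_a|\le1$, and from $\int|v|\ll1$ elsewhere.
\end{proof}

For a real random sequence $\Y$ and non-integral $x_1,\dots,x_r$, put
\[\Phi_\Y(\xi,\eta):=\ex\exp\Big(i\sum_{j=1}^r\big(\xi_jH_\Y(x_j)+\eta_jH_\Y'(x_j)\big)\Big).\]

\begin{lem}\label{lem:decay}
Fix integers $r\ge1$ and $J\ge0$. Let $\Lambda$ be the largest of the numbers $|\xi_j|^{1/(J+1)}$ and $|\eta_j|^{1/(J+2)}$. There are $C,c>0$, depending on $r$ and $J$, such that $\Phi_\X(\xi,\eta)\ll e^{-c\Lambda}$ whenever the $x_j$ are at mutual distance at least $C\Lambda$.
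\end{lem}

\begin{proof}
We have $\Phi_\X=\prod_m\cos\theta(m)$, where
\[\theta(m)=\sum_j\Big(\frac{\xi_j}{x_j-m}-\frac{\eta_j}{(x_j-m)^2}\Big).\]
Let the index $j$ attain $\Lambda$. On one side of $x_j$, the $J$th derivatives of the two terms of index $j$ have the same sign. On that side, for $K\Lambda\le|m-x_j|\le2K\Lambda$ with $K=K(J)$ large, their sum has modulus in $[2c,1/2]$. The other indices contribute at most $c$ if $C$ is large. So the $J$th differences of $\theta$ have modulus in $[c,1]$ on this interval. Among any $J+1$ consecutive integers in it there is therefore one with $\operatorname{dist}(\theta(m),\pi\Z)\ge2^{-J}c$.
\end{proof}

\begin{lem}\label{lem:small}
Let $k_1,\dots,k_r$ be integers such that the sequences $\Y(k_j+\cdot)$ are admissible, and let $D_1,\dots,D_r$ be their critical values. For $u\in\R$ and $0<s\le1/144$,
\[\pr\big(|D_j-u|\le s\text{ for all }j\big)\ll_rs^r\sup\int_{[-1/s,1/s]^{2r}}|\Phi_\Y(\xi,\eta)|\,d\xi\,d\eta,\]
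where the supremum is over $x_j\in k_j+[1/4,3/4]$.
\end{lem}

\begin{proof}
On this event, \eqref{shape} shows that the points $(x_j)$ of this box with $|H_\Y(x_j)-u|\le Cs$ and $|H_\Y'(x_j)|\le C\sqrt s$ for all $j$ fill a volume at least $s^{r/2}$. Now use Fubini's theorem and Esseen's inequality \cite{Ess}, which states that a random vector $Z\in\R^d$ satisfies
\[\pr(|Z_j-u_j|\le s_j\text{ for all }j)\ll_ds_1\cdots s_d\int_{|\xi_j|\le1/s_j}|\ex e^{i\xi\cdot Z}|\,d\xi.\qedhere\]
\end{proof}

\section{The rate of convergence: proofs of Theorems \ref{thm:rate} and \ref{thm:sharp}(i)}\label{sec:rate}
Fix $q>-1/2$ and $\eps>0$. Put $f_q(x)=|x|^q$ for $q\ne0$, $f_0(x)=\log|x|$, and
\[I(a):=\int_0^1w(t)^qf_q(H_a(t))\,dt.\]
Let $N$ be large, and let $\Y$ be an admissible random sequence of period $N$ with values in $\{0,\pm1\}$. Throughout this section we assume that
\begin{equation}\label{hyp}
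\big|\ex\,\Y(m_1)\cdots\Y(m_r)-\ex\,\X(m_1)\cdots\X(m_r)\big|\le N^{-\eps}
\end{equation}
for all $r\le\log N$ and all $m_j\in(-N/2,N/2]$, distinct or not.

\begin{pro}\label{pro:main}
We have $\ex I(\Y)=\ex I(\X)+O_{q,\eps}((\log N)^{-3/2-q})$.
\end{pro}

For $x=t\in(0,1)$, the coefficient of $a(m)$ in \eqref{cot} is $1/(t-m)+O(1/N)$. Expanding and using \eqref{hyp} and Khintchine's inequality, we obtain, for fixed $j$ and $2\le M<N/2$,
\begin{equation}\label{moments}
\ex|w(t)H_\Y(t)|^{2j}\ll1,\qquad\ex\Big|H_\Y(t)-\sum_{|m|\le M}\frac{\Y(m)}{t-m}\Big|^2\ll\frac1M+\frac{(\log N)^2}{N^\eps}.
\end{equation}
Both bounds also hold for $\X$.

\subsection{Low frequencies}
Comparing characteristic functions through Taylor polynomials is a familiar device; see for instance \cite{DKN,LLR}. We use a different degree on each dyadic block, which avoids the loss of a factor $\log\log N$.

\begin{lem}\label{lem:char}
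There is $c_0=c_0(\eps)\in(0,1)$ such that, with $L:=c_0\log N$, $r=1$ and $x_1=t\in(0,1)$,
\[\Phi_\Y(\xi,\eta)=\Phi_\X(\xi,\eta)+O\big(\exp(-L^{1/4})\big)\qquad(|\xi|,|\eta|\le L).\]
\end{lem}

\begin{proof}
Let $J=\lfloor L^{1/3}\rfloor$ and $M=2^JL$. We may truncate $H$ at $|m|\le M$ by \eqref{moments}, and $H'$ by a trivial estimate. It remains to compare the expectations of
\[E(a)=\exp\Big(i\sum_{|m|\le M}\theta_ma(m)\Big),\]
where the $\theta_m$ are real and $\theta_m\ll L/|m|$ for $|m|\ge2$.

For a polynomial $P$ in the variables $a(m)$, let $\|P\|$ be the sum of the moduli of its coefficients. On $\{0,\pm1\}$ we have $e^{i\theta x}=1+ix\sin\theta+x^2(\cos\theta-1)$. So the factor of $E$ with $|m|\le L$ is a polynomial $P_0$ of degree $O(L)$ with $\|P_0\|\le e^{O(L)}$.

For $1\le j\le J$ let $S_j=\sum_{2^{j-1}L<|m|\le2^jL}\theta_ma(m)$. Then $\|S_j\|\ll L$ and $\sigma_j^2:=\ex S_j(\X)^2\ll2^{-j}L$. Let $d_j=2\lceil KL/j^2\rceil$, where $K$ is a large absolute constant, and put
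\[P_j=\sum_{l<d_j}\frac{(iS_j)^l}{l!},\qquad R_j=\frac{S_j^{d_j}}{d_j!},\qquad P=\prod_{j=0}^JP_j,\qquad R=\prod_{j=1}^J(1+R_j)-1.\]
Since $|e^{iS_j}-P_j|\le R_j$, we have $|E-P|\le R$. Both $\|P_j\|$ and $\|1+R_j\|$ are at most
\[\sum_{l\le d_j}\frac{\|S_j\|^l}{l!}\le j^{2d_j}\exp(\|S_j\|/j^2)\le\exp\Big(O\Big(\frac{L\log2j}{j^2}\Big)\Big).\]
Thus $P$ and $R$ have degree $O(L)$ and norm $e^{O(L)}$. If $c_0$ is small, \eqref{hyp} shows that their expectations at $\Y$ and at $\X$ differ by at most $N^{-\eps/2}$. Finally, the even moments of $S_j(\X)$ are at most the Gaussian ones, so
\[\ex R_j(\X)\le\frac{(\sigma_j^2/2)^{d_j/2}}{(d_j/2)!}\le\Big(\frac{e\sigma_j^2}{d_j}\Big)^{d_j/2}\le e^{-d_j/2}\le\exp(-L^{1/3}).\]
Hence $\ex R(\X)\ll J\exp(-L^{1/3})$, and the lemma follows.
\end{proof}

Fix an even Schwartz function $\phi$ such that $\widehat\phi$ is non-negative, equals $1$ near $0$ and is supported in $[-1/2,1/2]$. Put
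\[f_q^\flat(x)=\int_\R f_q(x-s/L)\phi(s)\,ds,\qquad h_q=f_q-f_q*\phi.\]
Then $f_q(x)=f_q^\flat(x)+L^{-q}h_q(Lx)$, and we split $I=I^\flat+I^\sharp$ accordingly.

\begin{lem}\label{lem:low}
For every fixed $B>0$ we have $\ex I^\flat(\Y)=\ex I^\flat(\X)+O(L^{-B})$.
\end{lem}

\begin{proof}
Considering $q>0$, $q=0$ and $q<0$ in turn, we find that
\[w^q|f_q^\flat(x)|\ll Lw^{-1/2}(1+w|x|)^{|q|+1},\qquad w=w(t).\]
Let $V=L^{2B+2}$. By \eqref{moments}, discarding the $t$ with $w<1/V$ costs $O(L^{-B})$. So does multiplying $w^qf_q^\flat(x)$ by $\phi(wx/V)/\phi(0)=1+O(w|x|/V)$. The resulting function of $x$ has integral norm $V^{O(1)}$, and its Fourier transform is supported in $[-L,L]$. We conclude by Fourier inversion and Lemma \ref{lem:char}.
\end{proof}

\subsection{High frequencies}
\begin{proof}[Proof of Proposition \ref{pro:main}]
The moments of $\phi$ of positive order vanish, so Taylor's formula shows that $h_q$ decays faster than any power at infinity. Near $0$ it is $O(|x|^{-\beta})$ with $\beta=\max(-q,1/3)$. Also $\widehat{h_q}=\widehat{f_q}(1-\widehat\phi)$ vanishes near $0$, so $\int h_q=0$. Lemma \ref{lem:cancel} with $v=w^q$ gives
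\begin{equation}\label{high}
I^\sharp(a)\ll L^{-1/2-q}(1+L|D_a|)^{-3/2}+L^{-2-q}.
\end{equation}
By Lemma \ref{lem:decay} with $r=1$ and $J=0$, and Lemma \ref{lem:char}, we have $\int_{[-L,L]^2}|\Phi_\Y|\ll1$. Lemma \ref{lem:small} then gives $\pr(|D_\Y|\le s)\ll s$ for all $s\ge1/L$. Summing over dyadic $s$, we get $\ex(1+L|D_\Y|)^{-3/2}\ll1/L$. Hence $\ex I^\sharp(\Y)\ll L^{-3/2-q}$, and likewise for $\X$. Together with Lemma \ref{lem:low} this proves the proposition.
\end{proof}

Theorem \ref{thm:sharp}(i) follows from \eqref{cot} on taking $\Y(m)=a(k+m)$, with $k$ uniform modulo $N$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Lemma \ref{lem:cancel} and \eqref{moments} show that $0<k_q<\infty$. Let $p$ be large and let $\chi$ be the Legendre symbol. Take $\Y(m)=\chi(k+m)$, with $k$ uniform in $\{1,\dots,p-2\}$. By Weil's bound the left side of \eqref{hyp} is $O(r/\sqrt p)$, so Proposition \ref{pro:main} applies with $\eps=1/3$. In view of \eqref{interp}, it remains to bound $p^{-1}\int_{-1}^1f_q(wH_\chi)$.

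Pairing $m$ with $-m$, we have
\[-\frac{H_\chi(x)}2=\begin{cases}\displaystyle x\sum_{m\ge1}\frac{\chi(m)}{m^2-x^2}&\text{if }\chi(-1)=1,\\[3ex]\displaystyle L(1,\chi)+x^2\sum_{m\ge1}\frac{\chi(m)}{m(m^2-x^2)}&\text{if }\chi(-1)=-1.\end{cases}\]
Since $\sum_{m\ge2}(m^2-1)^{-1}=3/4$, both sums are at least $\frac14(1-x^2)^{-1}$ for $|x|<1$. The class number formula gives $L(1,\chi)\gg p^{-1/2}$. Hence $x^2p^{-1/2}\ll w|H_\chi|\ll\log p$ on $(-1,1)$, the upper bound coming from \eqref{cot}. The remaining term is therefore $O_q(p^{-3/4})$.
\end{proof}

\section{Optimality of the exponent: proof of Theorem \ref{thm:sharp}(ii)}\label{sec:sharp}
We use the notation of Section \ref{sec:rate} with $q=0$ and $L=c_0(1/3)\log N$. Fix $0<\eps<1/10$, on which all constants may depend, and put $T=(\log N)^{1+\eps}$. Write $H=H_\X$ and $I_k^\sharp=I^\sharp(\X(k+\cdot))$.

For admissible $a,a'$ we have
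\begin{equation}\label{holder}
I^\sharp(a)\ll1,\qquad I^\sharp(a)-I^\sharp(a')\ll L\sup_{(0,1)}|H_a-H_{a'}|^{1/3}.
\end{equation}
The first bound follows from \eqref{high}. For the second we may assume that the supremum is at most $1$. We then use $(f_0^\flat)'\ll L$, the inequality $|\log|x/x'||\le3|x-x'|^{1/3}(|x|^{-1/3}+|x'|^{-1/3})$, and Lemma \ref{lem:cancel}.

\subsection{A statistic correlated with the Mahler measure}
Fix a smooth even function $b\ge0$, not identically zero, supported in $1\le|\lambda|\le2$. Fix a smooth $v\ge0$ supported in $[1/4,3/4]$ with $v(1/2)>0$. Put
\[\Psi(x)=\int b(\lambda)e^{i\lambda x}d\lambda,\qquad y_k(u)=T^{1/2}\int_0^1v(t)\Psi\big(T(H(k+t)+u)\big)dt.\]

\begin{lem}\label{lem:corr}
There is $c_1>0$ such that, uniformly over intervals of integers $\mathcal J\ni0$ with $|\mathcal J|\le T^2$,
\[\sum_{k\in\mathcal J}\ex\big(I_k^\sharp\,y_0(0)\big)=-(c_1+o(1))T^{-3/2}.\]
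\end{lem}

\begin{proof}
Let $g(x)=h_0(Lx)$, so that $\widehat g(\xi)=-\pi(1-\widehat\phi(\xi/L))/|\xi|\ll(1+|\xi|)^{-1}$. With $\mathcal S=\mathcal J+[0,1]$, our sum equals
\[T^{-1/2}\iint v(t)b(\lambda/T)\Omega(t,\lambda)\,d\lambda\,dt,\qquad\Omega(t,\lambda)=\int_{\mathcal S}\ex\big(g(H(s))e^{i\lambda H(t)}\big)ds.\]
Put $\beta=\lambda(s-t)$ and
\[\Gamma_{s,t}(\alpha,\beta)=\prod_m\cos\Big(\frac\alpha{s-m}+\frac\beta{(s-m)(t-m)}\Big)=\ex e^{i(\alpha-\lambda)H(s)+i\lambda H(t)}.\]
On one side of the segment joining $s$ and $t$, the two fractions have the same sign. Let $\theta(d)$ be the modulus of their sum at distance $d$ from the segment on that side. It is decreasing, and
\[\theta(2d)\ge\frac{\theta(d)}4,\qquad\theta(d)\ge\frac{|\alpha|}{d+|s-t|}+\frac{|\beta|}{d(d+|s-t|)}.\]
If $\theta(d_0)=1$, the integers at distance between $d_0$ and $2d_0$ give $\Gamma_{s,t}\ll e^{-cd_0}$. Consequently
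\begin{equation}\label{two}
\Gamma_{s,t}(\alpha,\beta)\ll\exp\big(-c\max(|\alpha|-|s-t|,0)-c\min(|\beta|^{1/2},T)\big).
\end{equation}
This is integrable in $\alpha$, so Parseval's formula gives
\[\Omega(t,\lambda)=\frac1{2\pi}\int_{\mathcal S}\int_\R\widehat g(\alpha-\lambda)\Gamma_{s,t}(\alpha,\beta)\,d\alpha\,ds.\]
The range $|s-t|\ge1/8$ contributes $O(T^4e^{-c\sqrt T})$. In the other range we change variables from $s$ to $\beta$. The quantity $|\lambda|\widehat g(\alpha-\lambda)$ is $O(1+|\alpha|)$, and tends to $-\pi$ for fixed $\alpha$ as $N\to\infty$. By \eqref{two} and dominated convergence, $\lambda^2\Omega(t,\lambda)$ converges boundedly to
\[-\frac12\iint\Gamma_{t,t}(\alpha,\beta)\,d\alpha\,d\beta=-2\pi^2\varrho_t.\]
Here $\Gamma_{t,t}$ is given by the same product, and $\varrho_t\ge0$ is the value at the origin of the continuous density of $(H(t),H'(t))$. As $\varrho_t$ is continuous in $t$, it remains to show that $\varrho_{1/2}>0$.

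Pair $m=j$ with $m=1-j$. Then $(H(1/2),H'(1/2))=\sum_{j\ge1}Z_j$, where the $Z_j$ are independent and uniform on the four points $(\pm2(j-\frac12)^{-1},0)$, $(0,\pm2(j-\frac12)^{-2})$. Let $Z'$ be the sum over $j=102,105,\dots$, and let $Z''$ be the rest. Let $B$ be the sum of $2(j-\frac12)^{-2}$ over $j=100,103,\dots$.

By the proof of Lemma \ref{lem:decay} with $J=0$, the vector $Z'$ has a continuous density $f$. It is positive at some point of $\R\times[-B,B]$. Each term of the series for $B$ is at most the sum of the later ones, so its signed sums fill $[-B,B]$. The remaining indices in $Z''$ can produce any first coordinate, because the harmonic series diverges. So the support of $Z''$ contains $\R\times[-B,B]$, and $\varrho_{1/2}=\ex f(-Z'')>0$.
\end{proof}

Let $\mathcal I$ be the set of multiples of $\lceil T^\eps\rceil$ in $[0,T^{1-\eps}]$.

\begin{lem}\label{lem:bounded}
For every $B>0$ there is a constant $R$ such that, with probability $1-O(T^{-10})$, we have $|\sum_{k\in\mathcal I}y_k(u)|\le R-1$ for all $|u|\le B$.
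\end{lem}

\begin{proof}
Let $D_k$ be the critical value of $\X(k+\cdot)$. Take $r=J=\lceil11/\eps\rceil$ in Lemmas \ref{lem:decay} and \ref{lem:small}. Since $T^{1/(J+1)}=o(T^\eps)$, the probability that $r$ given values $D_k$, with distinct $k\in\mathcal I$, lie in a given interval of length $1/T$ is $O(T^{-r})$. Cover $[-B-1,B+1]$ by $O(T)$ consecutive such intervals. Outside an event of probability $O(T^{1-r\eps})$, each contains fewer than $r$ of the $D_k$. Lemma \ref{lem:cancel} gives $y_k(u)\ll(1+T|D_k+u|)^{-3/2}+T^{-3/2}$, so the sum is then $O(r)$.
\end{proof}

\subsection{Local moves}
We need changes of sign that shift $H$ by a constant near one point and have almost no effect far from it.

\begin{lem}\label{lem:moves}
There are a constant $u_0\ne0$, a set $\mathcal N$ of $\asymp T$ integers in $[2|u_0|T,4|u_0|T]$, and sequences $\mu_n:\Z\to\{0,\pm1\}$ for $n\in\mathcal N$, with the following properties. Their supports are disjoint, have $O(1)$ elements, and lie in $[1,CT]$. Moreover
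\[H_{\mu_n}(x)=\begin{cases}u_0/n+O(T^{-41})&\text{if }|x|\le2T^{1-\eps},\\O(T^{-41}x^{-2})&\text{if }|x|\ge T^{1+\eps}.\end{cases}\]
\end{lem}

\begin{proof}
Let $J=\lceil42/\eps\rceil$. Let $\sum_ie_iz^i$ be an integer polynomial whose roots are exactly the numbers $2^j$ with $|j|\le J$ and $j\ne-1$. Put $u_0=-\sum_ie_i2^{-i}\ne0$. For $n\asymp T$, expansion in geometric series shows that $\sum_ie_i/(x-2^in)$ is $u_0/n+O(|x|^JT^{-J-1})$ in the first range and $O(T^{J+1}|x|^{-J-2})$ in the second.

We remove the multiplicities $e_i$ by Prouhet's construction. Put
\[B_i(z)=\operatorname{sgn}(e_i)\sum_{l=1}^{|e_i|}\Big(1-\prod_{j=0}^J(1-z^{d_{l,j}})\Big),\]
where the $d_{l,j}$ are distinct powers of $2$. Then $B_i$ has coefficients in $\{0,\pm1\}$, and $B_i\equiv e_i\bmod(z-1)^{J+1}$. Fix an integer $d>\max\deg B_i$, let $\mathcal N$ consist of the multiples of $d$ in the stated interval, and define $\mu_n$ by
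\[\sum_m\mu_n(m)z^m=\sum_iz^{2^in}B_i(z).\]
After deleting the largest element of $\mathcal N$, the numbers $2^in$ are distinct multiples of $d$, which gives the assertions about values and supports. Finally, $H_{\mu_n}(x)$ differs from $\sum_ie_i/(x-2^in)$ by a bounded combination of $(J+1)$th differences of $m\mapsto1/(x-m)$. These are $O((T+|x|)^{-J-2})$ in both ranges.
\end{proof}

\subsection{The construction}
Let $W=\lceil T^{1+\eps}\rceil$. A \emph{centre} is a multiple $\ell$ of $2W$ whose \emph{cell} $[\ell-W,\ell+W]$ lies in $[1,N]$. For a centre $\ell$ and $n\in\mathcal N$, call $(\ell,n)$ \emph{active} if $\X(\ell+m)=\sigma_{\ell,n}\mu_n(m)$ on the support of $\mu_n$, for some sign $\sigma_{\ell,n}$. These events are independent and have probability $\gg1$.

Let $\X^0$ be obtained from $\X$ by putting $0$ on the translated supports of all active pairs, and let $\F$ be the $\sigma$-algebra generated by $\X^0$. Given $\F$, the signs $\sigma_{\ell,n}$ are independent and uniform. Put $U_\ell=u_0\sum\sigma_{\ell,n}/n$, summed over the active pairs with centre $\ell$, so that $|U_\ell|\le|u_0|$. By Lemma \ref{lem:moves}, the active pairs of all other centres contribute $O(T^{-40})$ to $H$ on the cell of $\ell$, and
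\[H(x)=H_{\X^0}(x)+U_\ell+O(T^{-40})\qquad(|x-\ell|\le2T^{1-\eps}).\]
Let $Y_\ell(u)$ be the sum $\sum_{k\in\ell+\mathcal I}y_k(u)$ formed with $H_{\X^0}$ in place of $H$. It is $\F$-measurable, and
\begin{equation}\label{Yy}
Y_\ell(u)=\sum_{k\in\ell+\mathcal I}y_k(u-U_\ell)+O(T^{-30}).
\end{equation}
Take $R$ from Lemma \ref{lem:bounded} with $B=2|u_0|$. Let $\mathcal G_\ell\in\F$ be the event that at least $cT$ pairs $(\ell,n)$ are active and that $|Y_\ell(u)|\le R$ for $|u|\le|u_0|$. For small $c$ it has probability $1-O(T^{-10})$. Define
\[g_\ell=\frac{\mathbf 1_{\mathcal G_\ell}}{2R}\Big(Y_\ell(U_\ell)-\ex\big(Y_\ell(U_\ell)\mid\F\big)\Big),\qquad d\pr^*=\prod_\ell(1+g_\ell)\,d\pr.\]
Since $|g_\ell|\le1$ and $\ex(g_\ell\mid\F)=0$, the measure $\pr^*$ is a probability measure which agrees with $\pr$ on $\F$. Given $\F$, the vectors $\sigma_\ell=(\sigma_{\ell,n})_n$ remain independent under $\pr^*$. Let $a$ be the sequence of period $N$ which agrees with $\X$ on $[1,N]$.

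\smallskip
\emph{The correlations.} The variable $Y_\ell(U_\ell)$ is the integral of $e^{i\lambda U_\ell}$ over $T\le|\lambda|\le2T$ against an $\F$-measurable measure of mass $O(T^{3/2})$. For these $\lambda$ we have $1/4\le|\lambda u_0/n|\le1$. If $\Sigma$ is a product, possibly empty, of coordinates of $\sigma_\ell$, then on $\mathcal G_\ell$
\[|\ex(\Sigma e^{i\lambda U_\ell}\mid\F)|\le\prod_{(\ell,n)\text{ active}}\max\Big(\Big|\cos\frac{\lambda u_0}n\Big|,\Big|\sin\frac{\lambda u_0}n\Big|\Big)\le e^{-cT}.\]
Hence $\ex(\Sigma g_\ell\mid\F)\ll N^{-10}$. Multiplying over $\ell$, we see that every monomial $\mathfrak m$ in the $\X(m)$ satisfies
\begin{equation}\label{walsh}
\ex^*(\mathfrak m\mid\F)=\ex(\mathfrak m\mid\F)+O(N^{-9}).
\end{equation}
We now use McDiarmid's inequality \cite{McD}: a function of independent variables, which changes by at most $d_j$ when the $j$th variable changes, deviates from its mean by $s$ with probability at most $2\exp(-2s^2/\sum d_j^2)$. Let $s_A=\frac14|A|^{3/2}\sqrt N(\log N)^2$. One sign $\X(m)$ changes $C_A$ by at most $2|A|$, and each of the at most $N/T$ vectors $\sigma_\ell$ changes it by $O(|A|T)$. So each of the inequalities
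\[|C_A|\le s_A,\qquad|C_A-\ex(C_A\mid\F)|\le s_A,\qquad|C_A-\ex^*(C_A\mid\F)|\le s_A\]
fails with probability at most $N^{-5|A|}$, the first two under $\pr$ and the third under $\pr^*$. The first two imply $|\ex(C_A\mid\F)|\le2s_A$. This event lies in $\F$, so it has the same probability under $\pr^*$. Using \eqref{walsh} and summing over $A$, we obtain
\begin{equation}\label{good}
\pr^*\big(|C_A|\le4s_A\text{ for all non-empty }A\big)=1-O(N^{-4}).
\end{equation}

\emph{The Mahler measure.} Let $[k,k+1]$ lie in the cell of $\ell$. By \eqref{holder}, $I_k^\sharp$ is within $O(T^{-12})$ of a function of $\X^0$ and $\sigma_\ell$. Therefore
\[\ex^*I_k^\sharp-\ex I_k^\sharp=\ex(I_k^\sharp g_\ell)+O(T^{-12})=\frac1{2R}\sum_{k'\in\ell+\mathcal I}\ex\big(I_k^\sharp y_{k'}(0)\big)+O(T^{-8}).\]
The last step uses \eqref{Yy}, the bound for $\pr(\mathcal G_\ell)$, and the case $\Sigma=1$ above. We sum over each cell by Lemma \ref{lem:corr}. Since $|\mathcal I|/W\asymp T^{-3\eps}$, and only $O(W)$ values of $k$ lie in no cell,
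\begin{equation}\label{gain}
\ex^*\frac1N\sum_{k=1}^NI_k^\sharp\le\ex I^\sharp(\X)-cT^{-3/2-3\eps}.
\end{equation}

Next we pass from $\X$ to $a$. Let $\sqrt N\le k\le N-\sqrt N$. On $(k,k+1)$ the function $H_a-H$ has derivative $O(N^{-1/2})$. Its value at $x=k+1/2$ is a linear form in the $\X(m)$, with coefficients $-1/(x-m)$ for $m\notin[1,N]$ and $O(1/(N-|x-m|))$ for $m\in[1,N]$. The first part is $\F$-measurable and \eqref{walsh} applies to the second, so both have mean square $O(N^{-1/2})$ under $\pr^*$. By \eqref{holder}, replacing every $I_k^\sharp$ by $I^\sharp(a(k+\cdot))$ changes the left side of \eqref{gain} by $O(LN^{-1/12})$.

As $I^\sharp$ is bounded, some realization $a$ lies in the event \eqref{good} and satisfies
\[\frac1N\sum_{k=1}^NI^\sharp(a(k+\cdot))\le\ex I^\sharp(\X)-cT^{-3/2-3\eps}.\]
A uniform shift of this $a$ satisfies \eqref{hyp} with exponent $1/3$. Lemma \ref{lem:low} and \eqref{cot} now give $\log M_0(P_a)\le\log k_0-cT^{-3/2-3\eps}$. Since $\eps$ is arbitrary, the theorem follows.\qed

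\section{Arbitrary primitive characters: proofs of Theorem \ref{thm:all} and Corollary \ref{cor:ends}}\label{sec:all}
We treat two kinds of random sequence together. The \emph{arithmetic} sequence is $a(m)=\chi(k+m)$, with $k$ uniform modulo $Q$. A \emph{model} is $a(m)=\psi(k+m)\mathbb W(m)$, for any data $(\psi,n,\rho)$ with $n\ge2$. Put $\delta=\pr(a(0)\ne0)$. For the data in Theorem \ref{thm:all}, both sequences have $\delta=\varphi(Q)/Q$.

Let $t$ be uniform in $(0,1)$ and independent of $a$. Let $\Pi$ be the set of points $x=\delta(m-t)$ with $a(m)\ne0$, marked by $\epsilon_x=a(m)$. This marked point process is stationary on $\R$ and has intensity $1$. Put
\[\mathcal H(z)=\sum_{x\in\Pi}\frac{\epsilon_x}{z-x}=\frac1\delta H_a\Big(t+\frac z\delta\Big),\qquad Z=\mathcal H(0).\]
By \eqref{interp},
\begin{equation}\label{scale}
\frac\delta{2\pi}\exp(\ex\log|Z|)=\begin{cases}M_0(F_\chi)/\sqrt Q&\text{for the arithmetic sequence},\\\kappa(\psi,n,\rho)&\text{for a model}.\end{cases}
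\end{equation}

\subsection{The spacing of the poles}
Let $m_1,\dots,m_r$ be distinct integers, occupying $\nu_p$ classes modulo $p$. Put $\Delta_i=\prod_{j<i}|m_i-m_j|$ and $\mathfrak s=\prod_i\Delta_i/\varphi(\Delta_i)$. Since $1-\nu_p/p\le(1-1/p)^{\nu_p}$ and $r-\nu_p=\#\{i:p\mid\Delta_i\}$, we have
\begin{equation}\label{sieve}
\pr\big(a(m_1)\cdots a(m_r)\ne0\big)\le\delta^r\mathfrak s.
\end{equation}
For $M\ge1$, let $\Av$ denote $M^{-r}$ times the sum over distinct $m_1,\dots,m_r\in[-M,M]$. For $i\ne j$ and every $d\ge1$,
\begin{equation}\label{av}
\Av\mathbf 1_{d\mid m_i-m_j}\ll_r1/d,\qquad\Av\mathfrak s^2\ll_r1,\qquad\Av\mathfrak s\le(Cr)^r.
\end{equation}
The first bound holds because $m_i\ne m_j$. The second follows from H\"older's inequality and the bounded moments of $h/\varphi(h)$. For the third, put $\sigma=\sum_{p\mid\Delta}(\log p)/p$. Splitting the primes at $e^{1+\sigma}$ and using Mertens' theorem gives $\Delta/\varphi(\Delta)\ll1+\sigma$. So the sum of $\Delta_i/\varphi(\Delta_i)$ over $m_i$ is $O(rM)$, and we sum over $m_r,\dots,m_1$ in turn.

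Montgomery and Vaughan \cite{MV} proved that, for every modulus $Q$ and $h\ge1$, the $2j$th central moment of the number of reduced residues among $h$ consecutive integers is $O_j(\lambda^j+\lambda)$, where $\lambda=h\varphi(Q)/Q$. Hence, for intervals $\mathcal J$ of length $|\mathcal J|\ge1$,
\begin{equation}\label{count}
\ex\big|\#(\Pi\cap\mathcal J)-|\mathcal J|\big|^{2j}\ll_j|\mathcal J|^j.
\end{equation}
For a model, apply their theorem to the modulus of $\psi$, and note that a binomial variable of mean $\lambda$ has $2j$th central moment $O_j((1+\lambda)^j)$.

Finally, for $K\ge1$,
\begin{equation}\label{tail}
\ex\Big|\sum_{|x|>K}\frac{\epsilon_x}x\Big|^2\ll\frac1K+\frac1{\sqrt Q}.
\end{equation}
For a model this holds without the last term, by orthogonality. For the arithmetic sequence, expand $\chi$ in additive characters. With $M=K/\delta$, the mean square over $k$ is
\[\frac1{\delta^2Q}\sum_{\substack{|b|<Q/2\\(b,Q)=1}}\Big|\sum_{|m-t|>M}\frac{e(bm/Q)}{m-t}\Big|^2\ll\frac1{\delta^2Q}\sum_{\substack{b\ge1\\(b,Q)=1}}\min\Big(1,\frac Q{Mb}\Big)^2.\]
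Here we used partial summation and the boundedness of the partial sums of $\sum\sin(m\theta)/m$. There are $\delta X+O(2^{\omega(Q)})$ integers $b\le X$ coprime to $Q$, so this is $O(1/K+2^{\omega(Q)}/(\delta^2Q))$, as required.

\subsection{Uniform integrability of the logarithm}
\begin{lem}\label{lem:ui}
For every arithmetic sequence and every model, $\pr(|\log|Z||>V)\ll V^{-4}$ for $V\ge1$, with an absolute constant.
\end{lem}

\begin{proof}
We have $\ex\sum_{|x|\le1}|x|^{-1/2}=4$. With \eqref{tail} this gives $\ex|Z|^{1/2}\ll1$, which settles the upper tail.

For the lower tail let $R=\sqrt V$ be large, and consider the following conditions.
\begin{enumerate}
\item[(a)] There is a point $x_0\in\Pi\cap[-R,R]$.
\item[(b)] For all $j\ge0$, at most $2^{j+2}R$ points of $\Pi$ lie in $[-2^jR,2^jR]$.
\item[(c)] The points of $\Pi\cap[-24R,24R]$ are at least $R^{-10}$ apart.
\item[(d)] $|\sum_{|x|>24R}\epsilon_x/x|\le R^{10}$.
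\end{enumerate}
They hold with probability $1-O(R^{-9})$. For (a) and (b) this follows from \eqref{count}, and for (d) from \eqref{tail}. By \eqref{sieve}, the expected number of pairs violating (c) is
\[\ll\frac R\delta\sum_{1\le h\le R^{-10}/\delta}\delta^2\frac h{\varphi(h)}\ll R^{-9}.\]
Assume (a)--(d), and put
\[f(z)=\mathcal H(z)\prod_{x\in\Pi,\ |x|\le24R}\frac{z-x}R.\]
This function is holomorphic for $|z|\le12R$. There the points $|x|>24R$ contribute $O(R^{10})$ to $\mathcal H$, by (b) and (d), so $|f|\le e^{O(R)}$. By (b) and (c), $|f(x_0)|\ge e^{-O(R\log R)}$.

Cartan's theorem \cite[Chapter I, Theorem 11]{Levin} states the following. If $g$ is holomorphic for $|z|\le2es$, with $g(0)=1$ and $|g|\le e^B$, and if $0<\eta<1$, then $\log|g|\ge-(2+\log(3e/2\eta))B$ for $|z|\le s$, outside discs whose radii sum to at most $4\eta s$. Apply this to $f(x_0+z)/f(x_0)$ with $s=2R$ and $\eta=R^{-9}$. We get
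\[\log|\mathcal H(u)|\ge-O(R\log^2R)\ge-V\]
for all but a proportion $O(R^{-9})$ of $u\in[-R,R]$. By stationarity, $\pr(\log|Z|<-V)\ll R^{-9}$.
\end{proof}

With \eqref{scale}, this proves that $M_0(F_\chi)\asymp\varphi(Q)/\sqrt Q$.

\subsection{Comparison with the model}
Let $(\psi,n,\rho)$ be as in Theorem \ref{thm:all}. Fix integers $e_1,\dots,e_r$, and agree that $0^e=0$ for every $e$. Let $\mathcal C$ and $\mathcal C^*$ be the values of $\ex\prod_ia(m_i)^{e_i}$ for the arithmetic sequence and for the model. The next lemma combines an averaging of singular series in the manner of Gallagher \cite{Gal} with the classical treatment of sums to prime power moduli \cite[Section 12.3]{IK}.

\begin{lem}\label{lem:compare}
As $y\to\infty$ we have $\Av|\mathcal C-\mathcal C^*|=o(\delta^r)$, uniformly in $\chi$ and $M\ge1$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem,
\[\mathcal C=\prod_{p^\alpha\|Q}\mathcal C_p,\qquad\mathcal C_p=\frac1{p^\alpha}\sum_{k\bmod p^\alpha}\prod_i\chi_p(k+m_i)^{e_i}.\]
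Here $|\mathcal C_p|\le1-\nu_p/p$. Put $\Delta=\prod_i\Delta_i$.

Suppose first that $n$ divides every $e_i$. Then $\mathcal C_p=1-\nu_p/p$ for $p^\alpha>y$, and $\mathcal C^*=\rho^r\prod_{p\le y}\mathcal C_p$. For $y>2r$ it follows that
\[\mathcal C=\mathcal C^*e^{O(\vartheta)},\qquad\vartheta=\frac1y+\sum_{p>y,\ p\mid\Delta}\frac1p.\]
By \eqref{sieve}, $|\mathcal C-\mathcal C^*|\ll\delta^r\mathfrak s\min(1,\vartheta)$. Since $\Av\vartheta\ll1/y$ by \eqref{av}, the Cauchy--Schwarz inequality gives the result.

Suppose next that $n\nmid e_1$, say. Then $\mathcal C^*=0$, and $\chi_p^{e_1}$ is non-principal for some $p^\alpha>y$. As in \eqref{sieve} we have $|\mathcal C|\le2^r\delta^r\mathfrak s|\mathcal C_p|$, so it suffices to prove that $\Av|\mathcal C_p|^2=o(1)$. If $\alpha=1$, Weil's bound gives $|\mathcal C_p|\le r/\sqrt y$ unless $p\mid\Delta$, and the exceptions contribute $O(1/y)$ by \eqref{av}.

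If $\alpha\ge2$, put $s=\lfloor\alpha/2\rfloor$, so that $p^s\ge y^{1/3}$. Since $\chi_p$ is primitive, $u\mapsto\chi_p(1+p^{\alpha-s}u)$ is a primitive additive character modulo $p^s$. Averaging over the shifts $k\mapsto k+p^{\alpha-s}u$, we see that $|\mathcal C_p|$ is at most the density of the integers $k$ with
\[p^s\mid g(k),\qquad g(k):=\sum_ie_i\prod_{j\ne i}(k+m_j).\]
The tuples for which $p^{\lceil s/2r\rceil}$ divides some $m_j-m_1$, $j>1$, contribute $O(p^{-s/2r})$. For the others, $g(-m_1)=e_1\prod_{j>1}(m_j-m_1)$ has $p$-adic absolute value $\gg p^{-s/2}$. So the largest $p$-adic absolute value $\|g\|_p$ of a coefficient is $\gg p^{-s/2}$. For integers $k$ we have $|g(k)|_p=\|g\|_p\prod|k-z|_p$, the product being over the roots $z\in\overline{\mathbb Q}_p$ with $|z|_p\le1$. Hence $p^s\mid g(k)$ forces $|k-z|_p\ll p^{-s/2r}$ for one of at most $r$ roots. Such $k$ have density $O(p^{-s/2r})$, and the proof is complete.
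\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Fix $K\ge2$, and put $Z_K=-\sum_{1/K<|x|\le K}\epsilon_x/x$. Given $t$, this is a linear form in the $a(m)$ with $|m|\le M=2K/\delta$, with coefficients at most $K$. Expand $Z_K^j\overline{Z_K^l}$ and group equal indices. Since $(\delta M)^r=(2K)^r$, Lemma \ref{lem:compare} shows that each mixed moment of $Z_K$ for the arithmetic sequence is within $o(1)$ of that for the model.

Let $\nu$ be the number of $|m|\le M$ with $a(m)\ne0$. By \eqref{sieve} and \eqref{av}, $\ex\binom\nu r\le(CK)^r$ for all $r$. As $|Z_K|\le K\nu$, we get $\ex e^{c|Z_K|}\ll1$ for both sequences, with $c=c(K)>0$. So both families of laws are tight, and their limit points are determined by their moments. Passing to subsequences, we conclude that for every bounded continuous $f$ the two values of $\ex f(Z_K)$ differ by $o(1)$.

By \eqref{tail}, and since $\Pi$ meets $[-1/K,1/K]$ with probability at most $2/K$,
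\begin{equation}\label{trunc}
\pr\big(|Z-Z_K|>K^{-1/4}\big)\ll K^{-1/2}+(K/Q)^{1/2},
\end{equation}
without the last term for a model. We have $Q>y\to\infty$. Letting $K\to\infty$ afterwards, we see that the two values of $\ex f(Z)$ differ by $o(1)$ for every bounded Lipschitz $f$. Take $f(z)=\max(-V,\min(V,\log|z|))$ and let $V\to\infty$. By Lemma \ref{lem:ui} the two values of $\ex\log|Z|$ differ by $o(1)$, and \eqref{scale} gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ends}]
(i) The least prime factor of $Q$ tends to infinity, and we let $y\to\infty$ below it. Then $\psi=1$, $n=\ell$ and $\rho\to1$. For fixed $K$, the models $(1,\ell,\rho)$ and $(1,\ell,1)$ can be coupled so that their variables $Z_K$ differ by $o(1)$ in probability. By \eqref{trunc} and Lemma \ref{lem:ui}, as above, $\kappa(1,\ell,\rho)\sim\kappa(1,\ell,1)$.

(ii) In this range the poles behave like a Poisson process, as in Hooley's work \cite{Hoo}. Since $\delta\le\rho\ll\delta\log y$, we may let the integer $y$ tend to infinity so slowly that $Q>y!$ and $y!\rho\to0$. Passing to a subsequence, we may also assume that $\ell$ is constant or tends to infinity.

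In the model, condition on $k$ and $t$, and put $x_m=\delta(m-t)$. The conditional expectation of $\exp(-i\Re(\bar\xi Z_K))$ is
\[\prod_{\substack{1/K<|x_m|\le K\\\psi(k+m)\ne0}}\Big(1+\frac\rho n\sum_{\zeta^n=1}\big(e^{i\Re(\bar\xi\zeta\psi(k+m))/x_m}-1\big)\Big).\]
There are $O(K/\rho)$ factors, each of the form $1+O(\rho)$. While $m$ runs over one period of $\psi$, the point $x_m$ moves by $o(1)$, and $\zeta\psi(k+m)$ is uniformly distributed over the $\ell$th roots of unity. The logarithm of the product is therefore, up to $o(1)$, a Riemann sum for
\[\int_{1/K<|x|\le K}\frac1\ell\sum_{\zeta^\ell=1}\Big(\cos\frac{\Re(\bar\xi\zeta)}x-1\Big)dx.\]
Now $\int_\R(1-\cos(u/x))dx=\pi|u|$. By \eqref{trunc}, $Z$ converges in law to a variable $Z_\infty$ with
\[\ex e^{iu\Re(e(-\theta)Z_\infty)}=e^{-\pi|u|s(\theta)},\qquad s(\theta)=\frac1\ell\sum_{j=1}^\ell|\cos2\pi(\theta+j/\ell)|,\]
where $s(\theta)=2/\pi$ if $\ell\to\infty$. Thus $\Re(e(-\theta)Z_\infty)$ is a Cauchy variable of scale $\pi s(\theta)$, and the logarithm of its modulus has mean $\log(\pi s(\theta))$. Since $\int_0^1\log|\Re(e(-\theta)z)|d\theta=\log|z/2|$, we obtain
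\[\ex\log|Z_\infty|=\log2\pi+\int_0^1\log s(\theta)\,d\theta.\]
Lemma \ref{lem:ui} and \eqref{scale} give $\kappa(\psi,n,\rho)\sim\beta_\ell\delta$, as required.

(iii) Along any sequence on which $M_0(F_\chi)\log\log Q/\sqrt Q$ is bounded, Theorem \ref{thm:all} forces $\varphi(Q)/Q\to0$. The lower bound then follows from (ii), from $\beta_\ell\ge1/2$, and from the classical estimate $\varphi(Q)/Q\ge(e^{-\gamma}+o(1))/\log\log Q$. By Mertens' theorem it is attained by the real primitive characters modulo $Q=4\prod_{2<p\le z}p$ as $z\to\infty$.
\end{proof}

\end{document}
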